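\documentclass[envcountsame]{llncs}
\usepackage{times,amsmath,amssymb,enumerate}

\newcommand{\dA}{\mathbb{A}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\RSCCP}{\mathsf{RSCCP}}
\newcommand{\CCP}{\mathsf{CCP}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\half}{\mathsf{half}}

\begin{document}

\title{Short Proofs for Compressed Conjugacy and\\
  Outer Automorphism Groups of Graph Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Short proofs are given for three polynomial time bounds of Haubold,
  Lohrey, and Mathissen on graph groups (right-angled Artin groups).
  The compressed conjugacy problem is reduced to pattern matching for
  ordinary compressed strings and one system of linear equations over
  the integers. The restricted simultaneous compressed conjugacy
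  problem, and with it the word problem for the outer automorphism
  group, is solved by taking the first half of one reduced word for
  each generator.
\end{abstract}

\section{Introduction}

A \emph{graph group}, or \emph{right-angled Artin group}, has a finite
presentation in which every relation says that two generators commute.
Its conjugacy problem is decidable in linear time
\cite{LWZ90,Wra89}, see also \cite{CGW09}, and its automorphism group
is finitely generated \cite{Lau95,Ser89}. A product of $n$ generating
automorphisms may send a letter to an element whose length is
exponential in $n$. Algorithms for automorphisms therefore store words
as \emph{straight-line programs} (SLPs). Schleimer \cite{Schl08} used
this representation to solve the word problems for the automorphism
group and the outer automorphism group of a free group in polynomial
time. Lohrey and Schleimer \cite{LS07} showed that compressed words
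over a graph group can be reduced in polynomial time, which settles
the word problem for its automorphism group.

Starting from \cite{LS07}, Haubold, Lohrey, and Mathissen \cite{HLM10}
obtained polynomial time algorithms for three further problems over a
fixed graph group: compressed conjugacy, a restricted form of
simultaneous compressed conjugacy, and the word problem for the outer
automorphism group. Later work treats graph products \cite{HLM12},
hyperbolic groups \cite{HLS24}, and groups hyperbolic relative to free
abelian subgroups \cite{HR24}. In \cite{HLM10}, the simultaneous
problem is solved by analyzing suprema in the prefix order on traces.
For conjugacy, cyclically reduced cores are computed from infima and
then compared by a pattern matching algorithm for compressed traces.
That algorithm, the longest part of the proof, locates occurrences at
the cuts of a grammar and has separate procedures for single and for
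periodic occurrences.

In this paper we prove the same three theorems without suprema,
infima, or pattern matching for traces. For the simultaneous problem
we correct one generator at a time, and observe that a correction
never disturbs the earlier ones. For conjugacy we project the equation
$ux=xv$ to pairs of non-commuting generators. Each projection is a
word equation, whose solutions have the form $r^kq$. Solutions of the
projected equations can be glued as soon as their letter counts agree,
and this is a linear condition on the exponents $k$. The only
algorithm for compressed traces that we quote is the reduction
algorithm of \cite{LS07}, which is a black box in \cite{HLM10} as well.
Apart from it we use standard algorithms for compressed strings and
for linear equations over $\mathbb{Z}$.

Several ideas come from earlier work. Lemma~\ref{lem:half} condenses
the part of the theory of double cones from \cite{HLM10} that we need.
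Normalizing one entry of a list and continuing in its centralizer is a
familiar approach to simultaneous conjugacy; compare
\cite{HLS24,Schl08}. Duboc \cite{Dub86} studied trace equations,
including conjugacy, by means of projections. Liu, Wrathall, and Zeger
\cite{LWZ90} glued projected occurrences of a pattern by their letter
counts, and in \cite{HLM10} this leads to linear equations for the
periodic occurrences at a cut. Our simplification is to glue
conjugators instead of occurrences. All conjugators of a projection
lie in a single unbounded progression, so there are no cuts and no
boundary cases to consider.

\section{Preliminaries}

Throughout, $\Sigma$ is a finite set of generators, and words are
taken over $\Sigma^{\pm1}=\{a,a^{-1}\mid a\in\Sigma\}$. Letters from
$\Sigma^{\pm1}$ are denoted by $\alpha,\beta$, the empty word by
$\varepsilon$, and the formal inverse of a word $w$ by $w^{-1}$. We
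write
\begin{itemize}
\item $|w|$ for the length of $w$, and $w[i:j]$ for its factor from
  position $i$ to position $j$ (empty if $j<i$),
\item $\half(w)$ for the prefix of $w$ of length $\lfloor |w|/2\rfloor$,
\item $\|w\|_a$ for the number of positions of $w$ that carry $a$ or
  $a^{-1}$, where $a\in\Sigma$.
\end{itemize}

\subsection{Straight-line programs}\label{sec:slp}

An SLP $\dA$ is an acyclic context-free grammar with exactly one
production for each nonterminal. It derives a single word $\val(\dA)$,
and its size is the total length of its right-hand sides. Numbers are
written in binary. For words given by SLPs, the following tasks take
polynomial time; see \cite{Loh14} for background.
\begin{itemize}
\item Compute $|w|$ and $\|w\|_a$.
\item Compute an SLP for $uv$, for $w^{-1}$, for $w[i:j]$, or for the
  word obtained from $w$ by erasing all letters from a given set.
\item Decide whether $u$ is a factor of $v$ and, if so, find its
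  leftmost occurrence \cite{Lif07}.
\end{itemize}

\subsection{Trace monoids and graph groups}

Fix an \emph{independence alphabet} $(\Sigma,I)$, that is, a symmetric
and irreflexive relation $I$ on $\Sigma$. It defines the graph group
$$
G=\dG(\Sigma,I)=\langle \Sigma\mid ab=ba \text{ for } (a,b)\in I\rangle .
$$
Letters $\alpha\in\{a,a^{-1}\}$ and $\beta\in\{b,b^{-1}\}$ are
\emph{independent} if $(a,b)\in I$. We write $u\equiv v$ if $v$ arises
from $u$ by a sequence of swaps of adjacent independent letters. The
classes of the congruence $\equiv$ are the \emph{traces}. Equality in
$G$ is written $u=_Gv$, while $u=v$ means equality of words.

A word is \emph{reduced} if it has no factor $\alpha^{-1}y\alpha$ in
which all letters of $y$ are independent of $\alpha$. Equivalently, no
word in its $\equiv$-class has a factor $\alpha^{-1}\alpha$. Factors
of reduced words are reduced. By the normal form theorem for graph
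groups \cite{Ser89,Wra88}, the reduced words that represent a given
element of $G$ form exactly one $\equiv$-class.

\begin{theorem}[\cite{LS07}]\label{thm:red}
  For fixed $(\Sigma,I)$, there is a polynomial time algorithm that
  turns an SLP for a word $w$ into an SLP for a reduced word $\red(w)$
  with $\red(w)=_Gw$.
\end{theorem}
It will not matter which word of the $\equiv$-class is returned. Note
that we can test $u=_Gv$ by checking whether $\red(uv^{-1})$ is empty.

Let $E$ consist of all sets $\{a,b\}\subseteq\Sigma$ with
$(a,b)\notin I$; this includes the singletons. For $e\in E$, the
\emph{projection} $\pi_e$ erases all letters outside
$\{a,a^{-1}\mid a\in e\}$. We recall the classical projection lemma
\cite{Dub86,Wra88}.

\begin{lemma}\label{lem:proj}
  We have $u\equiv v$ if and only if $\pi_e(u)=\pi_e(v)$ for all
  $e\in E$.
\end{lemma}

\begin{proof}
  A swap changes no projection. Conversely, let all projections agree.
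  If $u$ is empty, so is $v$. If $u=\alpha u'$, then $\alpha$ occurs in
  $v$, and all letters before its first occurrence are independent of
  $\alpha$. Hence $v\equiv\alpha v'$, where $u'$ and $v'$ have the same
  projections. By induction, $u'\equiv v'$. \qed
\end{proof}

\subsection{(Outer) automorphism groups}

The group $\Out(G)$ is the quotient of the automorphism group
$\Aut(G)$ by the subgroup of \emph{inner} automorphisms
$g\mapsto xgx^{-1}$. By \cite{Lau95}, we can fix a finite set $\Phi$
that generates $\Aut(G)$ as a monoid. The word problem for $\Out(G)$
then reads:

\medskip\noindent
INPUT: A sequence $\varphi_1,\dots,\varphi_n\in\Phi$.\\
QUESTION: Is $\varphi_1\circ\dots\circ\varphi_n$ inner?

\section{Main results}

The three theorems of this section are those of \cite{HLM10}. The
first concerns the \emph{compressed conjugacy problem} $\CCP(\Sigma,I)$:

\medskip\noindent
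INPUT: Two SLPs $\dA$ and $\dB$.\\
QUESTION: Is there a word $x$ with $\val(\dA)=_Gx\,\val(\dB)\,x^{-1}$?

\begin{theorem}\label{thm:ccp}
  For every fixed $(\Sigma,I)$, there is a polynomial time algorithm
  for $\CCP(\Sigma,I)$.
\end{theorem}
The proof occupies Sections~\ref{sec:core}--\ref{sec:ccp}. The second
theorem, proved in Section~\ref{sec:rsccp}, concerns the
\emph{restricted simultaneous compressed conjugacy problem}
$\RSCCP(\Sigma,I)$:

\medskip\noindent
INPUT: An SLP $\dA_a$ for each $a\in\Sigma$.\\
QUESTION: Is there a \emph{solution}, that is, a word $x$ with
$\val(\dA_a)=_Gxax^{-1}$ for all $a\in\Sigma$?

\begin{theorem}\label{thm:rsccp}
  For every fixed $(\Sigma,I)$, there is a polynomial time algorithm
  that decides $\RSCCP(\Sigma,I)$ and returns an SLP for a solution
  whenever there is one.
\end{theorem}
The third theorem follows from the second by Schleimer's encoding of
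automorphisms \cite{Schl08}.

\begin{theorem}\label{thm:out}
  For every fixed $(\Sigma,I)$, there is a polynomial time algorithm
  for the word problem for $\Out(\dG(\Sigma,I))$.
\end{theorem}

\begin{proof}
  Given $\varphi_1,\dots,\varphi_n$, take nonterminals $X_{i,\alpha}$
  for $0\le i\le n$ and $\alpha\in\Sigma^{\pm1}$. The productions are
  $X_{0,\alpha}\to\alpha$ and
  $X_{i,\alpha}\to X_{i-1,\beta_1}\cdots X_{i-1,\beta_k}$ for $i\ge1$,
  where $\beta_1\cdots\beta_k$ is a fixed word for $\varphi_i(\alpha)$.
  By induction, $X_{i,\alpha}$ derives a word for
  $(\varphi_1\circ\dots\circ\varphi_i)(\alpha)$. The start symbols
  $X_{n,a}$ $(a\in\Sigma)$ thus give an instance of $\RSCCP(\Sigma,I)$
  of size $O(n)$, which has a solution exactly if
  $\varphi_1\circ\dots\circ\varphi_n$ is inner. \qed
\end{proof}

\section{Restricted simultaneous compressed conjugacy}\label{sec:rsccp}

For $a\in\Sigma$, let $C_a$ consist of $a$, $a^{-1}$, and the letters
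independent of $a$. All these letters commute with $a$ in $G$. The
next lemma recovers $x$ from $xax^{-1}$, up to a suffix over $C_a$.

\begin{lemma}\label{lem:half}
  If $x$ and $w$ are reduced and $w=_Gxax^{-1}$, then
  $x\equiv\half(w)\,z$ for some $z\in C_a^*$.
\end{lemma}

\begin{proof}
  Write $x\equiv uz$ with $z\in C_a^*$ and $u$ as short as possible.
  No word $u'\equiv u$ ends with a letter from $C_a$, and hence no word
  $u''\equiv u^{-1}$ begins with one. So a sequence of swaps applied to
  $uau^{-1}$ never moves the central letter, and every word equivalent
  to $uau^{-1}$ has the form $u'au''$ with $u'\equiv u$ and
  $u''\equiv u^{-1}$. None of these words has a factor
  $\alpha^{-1}\alpha$, because $u$ is reduced and $a^{-1}\in C_a$.
  Thus $uau^{-1}$ is reduced. Since $uau^{-1}=_Gxax^{-1}=_Gw$, the word
  $w$ is one of the words $u'au''$, and $\half(w)=u'\equiv u$. \qed
\end{proof}

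\noindent
{\it Proof of Theorem~\ref{thm:rsccp}.}
Let $\Sigma=\{a_1,\dots,a_m\}$ and $w_i=\val(\dA_{a_i})$. Starting with
$y_0=\varepsilon$, compute SLPs for
$$
h_i=\half\big(\red(y_{i-1}^{-1}\,w_i\,y_{i-1})\big),\qquad
y_i=y_{i-1}h_i\qquad(1\le i\le m).
$$
Test whether $y_m$ is a solution. If so, return its SLP, and otherwise
reject. As $m$ is fixed, this is a composition of a constant number of
polynomial time operations.

We must show that $y_m$ is a solution if any solution exists. Let
$x_0$ be a reduced solution. We construct reduced words
$x_1,\dots,x_m$ such that
$$
y_ix_i \text{ is a solution}\qquad\text{and}\qquad
x_i\in(C_{a_1}\cap\dots\cap C_{a_i})^* .
$$
Given $x_{i-1}$, we have
$y_{i-1}^{-1}w_iy_{i-1}=_Gx_{i-1}a_ix_{i-1}^{-1}$. So
Lemma~\ref{lem:half} yields $x_{i-1}\equiv h_ix_i$ with
$x_i\in C_{a_i}^*$. The word $x_i$ is reduced, uses only letters of
$x_{i-1}$, and satisfies $y_ix_i\equiv y_{i-1}x_{i-1}$, as required.
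Finally, $x_m$ commutes with every generator. Since $y_mx_m$ is a
solution, so is $y_m$. \qed

\section{Computing the projections of a core}\label{sec:core}

A word $c$ is \emph{cyclically reduced} if $c^2$ is reduced. Such a
word is a \emph{core} of $w$ if $\red(w)\equiv pcp^{-1}$ for some word
$p$. In particular, a core of $w$ is conjugate to $w$ in $G$.

\begin{lemma}\label{lem:core}
  \begin{enumerate}[(1)]
  \item Every word has a core.
  \item If $pcp^{-1}$ and $c^2$ are reduced, then so is $pc^kp^{-1}$
    for every $k\ge1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), write $\red(w)\equiv pcp^{-1}$ with $p$ as long as possible.
  Then $c$ is reduced. If $c^2$ is not, a forbidden factor crosses its
  middle. This means that $c=y\alpha c'\alpha^{-1}y'$, where all letters
  of $y$ and $y'$ are independent of $\alpha$. Then
  $c\equiv\alpha(yc'y')\alpha^{-1}$, contrary to the choice of $p$.

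  For (2), note that a word is reduced if and only if, for each
  $a\in\Sigma$, erasing the letters independent of $a$ leaves no factor
  $aa^{-1}$ or $a^{-1}a$. Let this erasure turn $p$ and $c$ into
  $\bar p$ and $\bar c$. Every factor of length two of
  $\bar p\,\bar c^{\,k}\bar p^{\,-1}$ already occurs in
  $\bar p\,\bar c\,\bar p^{\,-1}$ or in $\bar c^{\,2}$. \qed
\end{proof}
We will need only the projections of a core. As in a free group, they
can be found by comparing the reduced forms of $w$ and $w^2$.

\begin{corollary}\label{cor:core}
  From an SLP for $w$, one can compute in polynomial time SLPs for the
  words $\pi_e(c)$ $(e\in E)$, where $c$ is a core of $w$.
\end{corollary}

\begin{proof}
  Let $\red(w)\equiv pcp^{-1}$ with $c$ cyclically reduced. By
  Lemma~\ref{lem:core}(2), $\red(w^2)\equiv pc^2p^{-1}$. Hence
  $\pi_e(c)$ is the central factor of
  $\pi_e(\red(w))=\pi_e(p)\,\pi_e(c)\,\pi_e(p)^{-1}$ of length
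  $|\pi_e(\red(w^2))|-|\pi_e(\red(w))|$. \qed
\end{proof}
Conjugacy of cores can be expressed without cancellation. This is due
to Wrathall \cite{Wra89}; we include a proof for completeness.

\begin{lemma}\label{lem:monoid}
  Cyclically reduced words $u$ and $v$ are conjugate in $G$ if and only
  if $ux\equiv xv$ for some word $x$.
\end{lemma}

\begin{proof}
  The ``if'' part is clear. For the converse, let $ux=_Gxv$ with $x$
  reduced, and use induction on $|x|$. If $ux$ and $xv$ are both
  reduced, as they are for $x=\varepsilon$, then $ux\equiv xv$.
  Otherwise we may assume, by left-right symmetry, that $ux$ is not
  reduced. Then $u\equiv u'\alpha^{-1}$ and $x\equiv\alpha x'$ for some
  letter $\alpha$. The word $u_1=\alpha^{-1}u'$ is cyclically reduced,
  because $u'u_1^2\alpha^{-1}\equiv u^3$ is reduced by
  Lemma~\ref{lem:core}(2). Moreover, $u_1x'=_Gx'v$. Induction gives a
  word $y$ with $u_1y\equiv yv$, and then
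  $u(u'y)\equiv u'u_1y\equiv(u'y)v$. \qed
\end{proof}

\section{A linear system for conjugacy of traces}\label{sec:system}

We begin with conjugacy of words. The following description of the
solutions goes back to Lyndon and Sch\"utzenberger \cite{LySc62}.

\begin{lemma}\label{lem:words}
  Let $s$ and $t$ be words, not both empty. If the equation $sy=yt$ is
  solvable, then there are a word $r$, a prefix $q$ of $r$, and $m\ge1$
  such that $s=r^m$ and the solutions $y$ are exactly the words $r^kq$
  with $k\ge0$. From SLPs for $s$ and $t$, one can decide solvability
  and compute SLPs for $r$ and $q$ in polynomial time.
\end{lemma}

\begin{proof}
  We may assume $|s|=|t|=\ell\ge1$, since otherwise there is no
  solution. If $sy=yt$, then $s^jy=yt^j$ for all $j$, so $yt$ is a
  prefix of $s^\omega=sss\cdots$. Conversely, if $yt$ is a prefix of
  $s^\omega$, then so is $sy$, and hence $sy=yt$. Let $\rho$ be the
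  rotation that moves the first letter of a word to its end. We have
  shown that the solutions are the prefixes $y$ of $s^\omega$ with
  $\rho^{|y|}(s)=t$.

  Let $d\ge1$ be minimal with $\rho^d(s)=s$. Then $d$ divides $\ell$,
  and $s=r^{\ell/d}$ for $r=s[1:d]$. The numbers $j\ge0$ with
  $\rho^j(s)=t$, if there are any, are $j_0,j_0+d,j_0+2d,\dots$ for some
  $j_0<d$. So we can take $q=s[1:j_0]$.

  The equation is solvable exactly if $t$ occurs in $ss$, and then its
  leftmost occurrence starts at position $j_0+1$. The leftmost
  occurrence of $s$ in $(ss)[2:2\ell]$ starts at position $d$. Both can
  be found in polynomial time (Section~\ref{sec:slp}). \qed
\end{proof}
Now let $u$ and $v$ be arbitrary words, and let
$E'=\{e\in E\mid\pi_e(uv)\ne\varepsilon\}$. For $e\in E'$ consider the
word equation
\begin{equation}\label{eq:local}
  \pi_e(u)\,y=y\,\pi_e(v).
\end{equation}
By Lemma~\ref{lem:proj}, we have $ux\equiv xv$ if and only if
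$\pi_e(x)$ solves \eqref{eq:local} for every $e\in E'$; for $e\notin E'$
the equation holds trivially. The next proposition tells us when
solutions of these equations come from a common word $x$.

\begin{proposition}\label{prop:system}
  Suppose that \eqref{eq:local} is solvable for every $e\in E'$, and
  let $r_e,q_e,m_e$ be given by Lemma~\ref{lem:words}. There is a word
  $x$ with $ux\equiv xv$ if and only if the system
  \begin{equation}\label{eq:system}
    n_a=k_e\,\|r_e\|_a+\|q_e\|_a\qquad(e\in E',\ a\in e)
  \end{equation}
  in the unknowns $n_a$ and $k_e$ has a solution over $\mathbb{Z}$.
\end{proposition}

\begin{proof}
  If $ux\equiv xv$, then for each $e\in E'$ there is $k_e\ge0$ with
  $\pi_e(x)=r_e^{k_e}q_e$. Together with $n_a=\|x\|_a$, these numbers
  solve \eqref{eq:system}.

  Conversely, take an integer solution. Since $\pi_e(u)=r_e^{m_e}$,
  adding $\|u\|_a$ to each $n_a$ and $m_e$ to each $k_e$ gives another
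  solution. So we may assume that all $k_e$ are nonnegative. Choose
  $N\ge1$ larger than every $k_e$. The word $y_e=r_e^{k_e}q_e$ solves
  \eqref{eq:local}, is a prefix of $\pi_e(u^N)$, and satisfies
  $\|y_e\|_a=n_a$ for $a\in e$.

  For each generator $a$ with $\|u\|_a>0$, mark in $u^N$ the first $n_a$
  positions that carry $a$ or $a^{-1}$. Let $x$ be the word formed by
  the marked positions. The marked positions of $\pi_e(u^N)$ are
  exactly those of the prefix $y_e$, because for each $a\in e$ this
  prefix contains precisely the first $n_a$ positions that carry $a$ or
  $a^{-1}$. Hence $\pi_e(x)=y_e$ for all $e\in E'$, and therefore
  $ux\equiv xv$. \qed
\end{proof}

\begin{example}
  Let $G=\langle a,b,c,d\mid ac=ca,\ bd=db\rangle$, $u=abcd$, and
  $v=adcb$. All equations \eqref{eq:local} are solvable. For instance,
  $e=\{b,c\}$ gives $bc\,y=y\,cb$, with solutions $(bc)^kb$. Eliminating
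  the $k_e$ from \eqref{eq:system} leaves
  $$
  n_a=n_b,\qquad n_b=n_c+1,\qquad n_c=n_d+1,\qquad n_a=n_d .
  $$
  This is contradictory, so $u$ and $v$ are not conjugate. For $v=cdab$,
  the last two equations become $n_c=n_d$ and $n_a=n_d+1$. The solution
  $(n_a,n_b,n_c,n_d)=(1,1,0,0)$ yields $x=ab$.
\end{example}

\section{Compressed conjugacy}\label{sec:ccp}

Whether a system of linear equations with binary encoded integer
coefficients has an integer solution can be decided in polynomial
time, by computing a Hermite normal form \cite{KB79}; see also
\cite[Chapter~5]{Schr86}.

\medskip\noindent
{\it Proof of Theorem~\ref{thm:ccp}.}
By Corollary~\ref{cor:core}, we can compute SLPs for all projections
$\pi_e(u)$ and $\pi_e(v)$, where $u$ and $v$ are cores of $\val(\dA)$
and $\val(\dB)$. By Lemma~\ref{lem:monoid}, we have to decide whether
$ux\equiv xv$ for some $x$. Apply Lemma~\ref{lem:words} to the
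equation \eqref{eq:local} for each $e\in E'$, and reject if one of
these equations is unsolvable. Otherwise, compute the coefficients of
\eqref{eq:system} from the SLPs for $r_e$ and $q_e$, and accept if and
only if the system has an integer solution. The answer is correct by
Proposition~\ref{prop:system}, and each step takes polynomial time. \qed

\section{Open problems}

It was asked in \cite{HLM10} whether
Theorems~\ref{thm:ccp}--\ref{thm:out} remain true when $(\Sigma,I)$
belongs to the input. We have not addressed this question. Note,
however, that \eqref{eq:system} has only $O(|\Sigma|^2)$ equations, so
our proof of Theorem~\ref{thm:ccp} needs a fixed alphabet only for its
four applications of Theorem~\ref{thm:red}. A uniform version of that
theorem would therefore give a uniform algorithm for compressed
conjugacy. For Theorem~\ref{thm:rsccp}, one would also have to bound
the growth of the SLPs over the $|\Sigma|$ rounds.

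\end{document}
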